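\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\dot{\mathcal U}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
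\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\END}{\operatorname{END}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Rep}{\mathrm{Rep}}

\title{A categorification of all finite-dimensional representations\\ of quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We categorify every finite-dimensional module of Lusztig's quantum group over the cyclotomic field, for every semisimple Lie algebra and every root of unity other than $1$. The categorifications are abelian $2$-representations on coherent sheaves over noncommutative projective curves, and the construction can be made functorial in the module.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Crane and Frenkel \cite{CF} proposed to reach four-dimensional topology by categorifying quantum groups at roots of unity. Using Khovanov's hopfological algebra \cite{Kho}, Khovanov and Qi \cite{KQ} and Elias and Qi \cite{EQ1,EQ2} categorified the various forms of quantum $\mathfrak{sl}_2$ at a prime root of unity. The aim announced in \cite{EQ2} is broader: one wants all quantum groups, together with their representation theory. This paper is about the representation theory.

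At a root of unity the representations are no longer semisimple, and most simple modules are smaller than the corresponding Weyl modules. Little of this is visible in the known categorifications. Reducing the grading modulo $N$ in the categories of Kang--Kashiwara \cite{KK} and Webster \cite{Web1} gives Weyl modules, their duals and their tensor products. For $\mathfrak{sl}_2$, Khovanov, Qi and Sussan \cite{KQS,QS} constructed $p$-DG categorifications of Weyl modules and of tensor products of two of them. These include the simple modules of highest weight less than $p$. Laugwitz and Miemietz \cite{LM} developed $p$-DG cell $2$-representations, and see \cite{QRSW} for the present state of the applications to links. To our knowledge, no categorification of the general simple module was known, let alone of the general module.

We prove the following; the precise statement is Theorem \ref{thm-main}.

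\begin{thm*}
Let $\mathfrak g$ be a complex semisimple Lie algebra and $\zeta$ a root of unity of order $N\ge 2$. Let $M$ be any finite-dimensional module for Lusztig's idempotented quantum group of $\mathfrak g$ over $\Q(\zeta)$. There is a coherent sheaf of algebras $\cR$ on $\mathbb P^1$ with the following properties. The Khovanov--Lauda--Rouquier $2$-category acts on $\coh\cR$ by exact functors, the grading shift $q$ satisfies $q^N\cong\mathrm{id}$, and
\[
G_0(\coh\cR)\otimes_{\Z[q^{\pm1}]}\Q[q]/(1+q+\dots+q^{N-1})\cong M .
\]
After passing to a directed union of such categories, the construction is a functor of $M$.
\end{thm*}

Thus all simple, tilting and projective modules are categorified, and so are all homomorphisms and all commutative diagrams of modules. The categories are abelian and noetherian, with finite-dimensional morphism spaces. We also obtain every module from the compact derived category of a DG algebra with finite-dimensional cohomology.

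\subsection{A brief summary}

In \S\ref{sec-curves} we attach a noncommutative curve to a homomorphism of finite-dimensional graded algebras, and compute its Grothendieck groups. In \S\ref{sec-pres} we start from a graded monoidal category satisfying some finiteness conditions, and from a presentation of a module $L$ over its Grothendieck ring. We build a $2$-representation on a curve which categorifies the image of $L$ under the Nakayama functor (Theorem \ref{thm-pres}). This already categorifies every module over the Hecke algebra of a finite Coxeter group at a root of unity (Corollary \ref{cor-hecke}).

In \S\ref{sec-quot} we approximate the categorified quantum group by monoidal categories of this kind. Their Nakayama functors converge to an autoequivalence, because projective and injective modules coincide at a root of unity. The main theorem is proved in \S\ref{sec-main}. There we also give a triangulated version whose rational Grothendieck group is $M$ with no base change in $q$. Finally we show that finite-dimensional algebras with nilpotent dots never categorify a simple module which is not a Weyl module. In this sense dimension one is the least possible.

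\subsection{Positivity and rational equivalence}

In a category of finite length the simple objects form a basis of the Grothendieck group, and exact functors act by matrices with nonnegative entries. This severely limits the modules which can occur. On a curve, non-isomorphic simple objects may be rationally equivalent. To impose a relation $[X]=0$, we attach a projective line on which the shifts $X,qX,\dots,q^{N-1}X$ sit at the $N$-th roots of unity, and we let $q$ rotate the line. Then $[X]=q[X]$, so that $[X]$ vanishes at $q=\zeta$. The new classes contributed by the line are fixed by the rotation, so they vanish at $q=\zeta$ too. Minus signs are supplied by the identity $-1=\zeta+\dots+\zeta^{N-1}$.

The ingredients have a long history. Twisted polynomial rings entered $K$-theory with Farrell and Hsiang \cite{FH}. We attach lines by Milnor patching \cite{Mil}, as in the theory of noncommutative nodal curves of Burban and Drozd \cite{BuD}. Our finiteness conditions, and the action on functor categories, follow Mazorchuk and Miemietz \cite{MM}. There are general realization theorems for $K$-theory if one gives up idempotent completeness \cite{Tho} or finiteness of morphism spaces \cite{RSW}. Here we keep both.

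Let us also say what is not done. Coefficients are rational, and the $2$-category carries the zero differential. We do not treat compatibility with the $p$-differentials of \cite{EQ2}, or with tensor products.

\section{Noncommutative projective curves}\label{sec-curves}

\subsection{Conventions}

Fix $N\ge2$, an algebraically closed field $k$ of characteristic not dividing $N$, and a primitive $N$-th root of unity $\omega\in k$. Graded means $\Z$-graded, and $|a|$ is the degree of $a$. Put
\[
\K=\Q[q]/(1+q+\dots+q^{N-1})=\prod_{1<d\mid N}\Q(\zeta_d),\qquad G_\K=G\otimes_{\Z[q^{\pm1}]}\K .
\]
If $q^N=1$ on $G$, then $G\otimes\Q=(G\otimes\Q)^q\oplus G_\K$. Hence $G\mapsto G_\K$ is exact on such modules, and it kills those on which $q$ acts trivially. We write $D=\Hom_\Q(-,\Q)$.

Let $C$ be the projective line over $k$ with coordinate $y$. By a \emph{noncommutative projective curve} we mean a sheaf of $\cO_C$-algebras $\cR$ which is coherent as an $\cO_C$-module. The category $\coh\cR$ of coherent left modules is abelian and noetherian, with finite-dimensional morphism spaces. We write $G_0(\cR)$ for its Grothendieck group, and $K_0(\cR)$ for that of the category $\Perf\cR$ of perfect complexes. The same notation is used for finite-dimensional algebras.

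The object $\cR\oplus(\cR\otimes\cO_C(1))$ generates $\Perf\cR$. So $\Perf\cR$ is the compact derived category of a DG algebra whose cohomology is finite-dimensional and lies in degrees $0$ and $1$.

\subsection{The twisted projective line}

Let $C'$ be a projective line with coordinate $x$, mapping to $C$ by $y=x^N$. Let $\cO'$ be the direct image of $\cO_{C'}$, and let $\sigma$ be its automorphism $x\mapsto\omega x$. The fibre of $\cO'$ at the point $o=\{y=1\}$ is $O=k[x]/(x^N-1)$. It has $N$ primitive idempotents, which $\sigma$ permutes cyclically.

Let $B$ be a finite-dimensional graded algebra. We write $\widetilde B=\cO'\#B$ for $\cO'\otimes B$ with the product
\begin{equation}\label{eq-smash}
(f\#a)(g\#b)=f\,\sigma^{|a|}(g)\#ab .
\end{equation}
This is a noncommutative projective curve, with fibre $\overline B=O\#B$ at $o$. The map $\sigma\#1$ is an automorphism of both algebras. Transport of structure along it is a functor on modules, denoted by $q$, and $q^N=\mathrm{id}$.

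\begin{lemma}\label{lem-line}
The functor $q$ acts trivially on $G_0(\widetilde B)$ and on $K_0(\widetilde B)$.
\end{lemma}

\begin{proof}
The radical $\mathfrak r$ of $B$ is graded, so $\cO'\otimes\mathfrak r$ is a nilpotent ideal of $\widetilde B$. To treat $G_0$ we may therefore assume that $B$ is a product of graded matrix algebras. Choose an idempotent of rank one and degree zero in each factor, and let $\varepsilon$ be their sum. Then $\widetilde B$ is Morita equivalent to $\varepsilon\widetilde B\varepsilon$, which is a product of copies of $\cO'$. So $\coh\widetilde B$ is a product of copies of $\coh C'$, with $q$ acting by rotation on each. A rotation preserves rank and degree, so it acts trivially on $G_0(C')$.

Now let $B$ be arbitrary, and lift the rotation to $\cO_{C'}(1)$. For a $B$-module $P$, let $P(n)$ be the $\widetilde B$-module $\cO_{C'}(n)\otimes P$, on which $b$ acts by $\sigma^{|b|}\otimes b$. The map $\sigma\otimes1$ gives an isomorphism $qP(n)\cong P(n)$. The module $B(n)$ is induced from the $\cO'$-module $\cO_{C'}(n)$, so
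\[
\RHom_{\widetilde B}(B(n),V)=R\Gamma\bigl(C',V\otimes\cO_{C'}(-n)\bigr).
\]
It follows that $B(0)$ and $B(1)$ generate $\Perf\widetilde B$, that $\RHom(B(1),B(0))=0$, and that each $B(n)$ has derived endomorphism algebra $B^{\mathrm{op}}$. We get a semiorthogonal decomposition into two copies of $\Perf B$. Thus $K_0(\widetilde B)$ is spanned by the classes of $P(0)$ and $P(1)$ with $P$ projective, and these are fixed by $q$.
\end{proof}

\subsection{Pinching}

Let $\phi\colon A\to B$ be a unital homomorphism of finite-dimensional graded algebras. We regard $\overline A$ and $\overline B$ as skyscraper sheaves at $o$, and define
\[
\cR_\phi=\widetilde B\times_{\overline B}\overline A .
\]
This curve surjects onto $\overline A$ and agrees with $\widetilde B$ away from $o$. It inherits the automorphism $\sigma\#1$, and hence the functor $q$.

\begin{prop}\label{prop-pinch}
Let $\cR=\cR_\phi$.
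\begin{itemize}
\item[(i)] Restriction of scalars gives an exact sequence
\[
G_0(\overline B)_\K\longrightarrow G_0(\overline A)_\K\longrightarrow G_0(\cR)_\K\longrightarrow0 .
\]
\item[(ii)] If $k$ is the algebraic closure of a finite field, extension of scalars gives an exact sequence
\[
0\longrightarrow K_0(\cR)_\K\longrightarrow K_0(\overline A)_\K\longrightarrow K_0(\overline B)_\K .
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\mathfrak m$ be the ideal sheaf of $o$. The kernel $\cI$ of $\cR\to\overline A$ is identified with $\mathfrak m\widetilde B$, so $\cI^2=\mathfrak m\cI\subset\mathfrak m\cR$. Hence a coherent $\cR$-module supported at $o$ has a finite filtration whose subquotients are $\overline A$-modules. The same holds for $\widetilde B$ and $\overline B$. The Serre quotients of $\coh\cR$ and of $\coh\widetilde B$ by the modules supported at $o$ are the same category $\cC^\circ$, that of coherent $\widetilde B$-modules on $C\setminus o$. Quillen's d\'evissage and localization theorems \cite[\S5]{Qui} give a commutative diagram with exact rows
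\[
\begin{array}{ccccccccc}
G_1(\cC^\circ)&\to&G_0(\overline B)&\to&G_0(\widetilde B)&\to&G_0(\cC^\circ)&\to&0\\
\|&&\downarrow&&\downarrow&&\|&&\\
G_1(\cC^\circ)&\to&G_0(\overline A)&\to&G_0(\cR)&\to&G_0(\cC^\circ)&\to&0,
\end{array}
\]
in which all maps commute with $q$. Apply the exact functor $(-)_\K$. By Lemma \ref{lem-line} we have $G_0(\widetilde B)_\K=0$. The top row then shows that $G_0(\cC^\circ)_\K=0$ and that $G_1(\cC^\circ)_\K$ surjects onto $G_0(\overline B)_\K$. The bottom row gives the claim.

(ii) Let $U=C\setminus\{\infty\}$. Since $\cR$ and $\widetilde B$ agree near $\infty$, their categories of perfect complexes supported at $\infty$ agree. By the localization theorem for nonconnective $K$-theory \cite{TT,Sch}, the left square in
\[
\begin{array}{ccccc}
K(\cR)&\to&K(\cR(U))&\to&K(\overline A)\\
\downarrow&&\downarrow&&\downarrow\\
K(\widetilde B)&\to&K(\widetilde B(U))&\to&K(\overline B)
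\end{array}
\]
is homotopy cartesian. The right square comes from a pullback square of rings in which $\widetilde B(U)\to\overline B$ is onto. By the excision theorem of Milnor and Bass \cite{Mil,Bas} (see also \cite{LT}), the map from $K(\cR(U))$ to the homotopy pullback is bijective on $\pi_i$ for $i\le0$ and surjective on $\pi_1$. So the same is true for the outer rectangle, and there is an exact sequence
\[
K_1(\overline B)\to K_0(\cR)\to K_0(\widetilde B)\oplus K_0(\overline A)\to K_0(\overline B).
\]
Every invertible matrix over $\overline B$ has entries in a finite subring, so $K_1(\overline B)$ is a torsion group. Now apply $(-)_\K$ and Lemma \ref{lem-line}.
\end{proof}

\begin{example}
Let $W_1,\dots,W_m$ be finite-dimensional graded vector spaces. Take $A=k^m$, embedded block-diagonally in $B=\END(W_1\oplus\dots\oplus W_m)$. Then $G_0(\cR_\phi)_\K$ is the $\K$-module with generators $v_1,\dots,v_m$ and the single relation $\sum_i(\dim_qW_i)v_i=0$. The next section replaces graded vector spaces by the objects of a monoidal category.
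\end{example}

\section{Curves attached to presentations}\label{sec-pres}

\subsection{Finite graded monoidal categories}

A \emph{graded category} is a $k$-linear category with graded morphism spaces $\HOM(X,Y)$. Unless we say otherwise, isomorphisms, summands and duals refer to morphisms of degree zero. A shift $X\{d\}$ of $X$ is an object with an invertible morphism $X\to X\{d\}$ of degree $d$. In split Grothendieck groups, $q[X]=[X\{1\}]$.

\begin{defn}
A \emph{finite graded monoidal category} is a small, strict monoidal graded category $\cS$ such that
\begin{itemize}
\item $\cS$ is additive and idempotent complete, and has shifts;
\item each $\HOM(X,Y)$ has finite total dimension;
\item there are finitely many indecomposable objects up to isomorphism and shift;
\item every object has a left and a right dual.
\end{itemize}
The unit $\one$ may be decomposable. We write $XY$ for the product of objects, and $S=K_0(\cS)_\K$.
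\end{defn}

For a graded category $\cA$, let $\cA_N$ be the subcategory spanned by the morphisms of degree divisible by $N$. A \emph{$2$-representation of period $N$} of $\cS$ is a $k$-linear abelian category $\cC$ with a $k$-linear action of the monoidal category $\cS_N$. In particular it is a $2$-representation in the usual sense, in which $\one\{N\}$ acts as the identity up to isomorphism. Objects act by exact functors, since they have duals. Thus $G_0(\cC)_\K$ is a left $S$-module.

\begin{defn}
A \emph{relation} on a set $I$ is a finite list $r=((T_1,i_1),\dots,(T_s,i_s))$ with $T_a\in\cS$ and $i_a\in I$. A \emph{presentation} $\bp=(I,J)$ is a finite set $I$ with a finite set $J$ of relations on $I$. It defines a left $S$-module
\[
L(\bp)=\Bigl\langle\, v_i\ (i\in I)\ \Big|\ \sum\nolimits_a[T_a]v_{i_a}=0\ \ (r\in J)\,\Bigr\rangle .
\]
A \emph{morphism} $(I,J)\to(I',J')$ is a map $I\to I'$ which carries each relation in $J$ to one in $J'$.
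\end{defn}

\begin{lemma}\label{lem-signs}
Every $S$-linear combination of the $v_i$ has a positive integer multiple of the form $\sum_a[T_a]v_{i_a}$, with each $T_a$ indecomposable. Hence every finite-dimensional $S$-module is isomorphic to some $L(\bp)$.
\end{lemma}

\begin{proof}
Clear denominators, and replace each $-[T]$ by $[T\{1\}]+\dots+[T\{N-1\}]$.
\end{proof}

\subsection{The construction}

Fix $\bp=(I,J)$, and let $\cA=\cS^I$. For $X=(X_i)\in\cA$ and $r\in J$ put $rX=\bigoplus_aT_aX_{i_a}$. Let $\cB$ be the graded category with the same objects as $\cA$, and with
\[
\HOM_\cB(X,Y)=\prod_{r\in J}\HOM_\cS(rX,rY).
\]
Here a morphism $rX\to rY$ means a matrix of morphisms $T_aX_{i_a}\to T_bY_{i_b}$. There is a functor $\phi\colon\cA\to\cB$ which is the identity on objects, and sends $u=(u_i)$ to the diagonal matrices with entries $1_{T_a}\otimes u_{i_a}$. The category $\cS$ acts strictly on the right of $\cA$ and $\cB$, entry by entry, and $\phi$ commutes with these actions.

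Formula \eqref{eq-smash} makes sense for graded categories. So we can form a category $\fR$ with the same objects as $\cA$, whose morphisms are the coherent sheaves
\[
\fR(X,Y)=\bigl(\cO'\#\HOM_\cB(X,Y)\bigr)\times_{O\#\HOM_\cB(X,Y)}\bigl(O\#\HOM_\cA(X,Y)\bigr).
\]
A morphism $u$ of $\cA$, of any degree, gives a global section $(1\#\phi(u),1\#u)$, which we again call $u$. This assignment respects composition.

\begin{defn}
Let $\cC(\bp)$ be the category of coherent $\fR$-modules. An object $V$ consists of a coherent $\cO_C$-module $V(X)$ for each $X$, with associative and unital action maps $\fR(X,Y)\otimes_{\cO_C}V(X)\to V(Y)$.
\end{defn}

Let $\mathbf G\in\cA$ be an object containing a shift of every indecomposable as a summand. Put $A=\END_\cA(\mathbf G)$ and $B=\END_\cB(\mathbf G)$. Then $\fR(\mathbf G,\mathbf G)$ is the curve $\cR=\cR_\phi$ attached to $\phi\colon A\to B$. The identity of any object of $\cA$ is a finite sum of morphisms factoring through $\mathbf G$. By Morita theory, evaluation at $\mathbf G$ is an equivalence
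\begin{equation}\label{eq-morita}
\cC(\bp)\simeq\coh\cR .
\end{equation}

\begin{lemma}\label{lem-action}
The formula $(EV)(X)=V(XE)$ makes $\cC(\bp)$ a $2$-representation of $\cS$ of period $N$. Under \eqref{eq-morita}, the object $\one\{1\}$ acts as the functor $q$ of \S\ref{sec-curves}.
\end{lemma}

\begin{proof}
Right multiplication by $E$ preserves degrees and commutes with $\phi$. So it extends to an endofunctor of $\fR$, by $f\#b\mapsto f\#(b\otimes1_E)$. The module $EV$ is the composite of $V$ with this functor, and $E(E'V)=(EE')V$.

Let $\alpha\colon E\to E'$ have degree $d$, and let $b\colon X\to Y$ be a morphism of $\cA$ or of $\cB$. The interchange law and \eqref{eq-smash} give
\begin{equation}\label{eq-natural}
(1_Y\otimes\alpha)\circ\bigl(f\#(b\otimes1_E)\bigr)=\bigl(\sigma^d(f)\#(b\otimes1_{E'})\bigr)\circ(1_X\otimes\alpha).
\end{equation}
If $N$ divides $d$, this says that the maps $V(1_X\otimes\alpha)$ form a morphism $EV\to E'V$. These morphisms are natural in $V$ and respect both compositions in $\cS_N$. For the invertible morphism $\alpha\colon\one\to\one\{1\}$ of degree one, \eqref{eq-natural} says that the same maps form an isomorphism $qV\cong\one\{1\}V$.
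\end{proof}

The construction is functorial in two ways. Let $f\colon\bp\to\bp'$ be a morphism of presentations. For $X\in\cS^{I'}$ put $(f^*X)_i=X_{f(i)}$. Then $r(f^*X)=f(r)X$ for $r\in J$. So $f^*$ defines compatible functors $\cA'\to\cA$ and $\cB'\to\cB$, and hence a functor $\fR'\to\fR$. Similarly, suppose that $\cS$ is the quotient of a finite graded monoidal category $\cS'$ by a graded monoidal ideal of morphisms. Then $\bp$ is also a presentation over $\cS'$, and again there is a functor $\fR'\to\fR$.

In both cases restriction gives an exact functor from coherent $\fR$-modules to coherent $\fR'$-modules. We call these the \emph{transition functors}. They commute strictly with the actions, and they compose strictly.

\begin{lemma}\label{lem-embed}
The transition functor of an inclusion $I\subset I'$, $J\subset J'$, or of a quotient $\cS'\to\cS$, is fully faithful. Its essential image is closed under subquotients.
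\end{lemma}

\begin{proof}
It is enough to show that $\fR'\to\fR$ is surjective on objects and on morphism sheaves. The first is clear. Let $(b,u)$ be a local section of a morphism sheaf of $\fR$, and lift $u$ to a morphism $u'$ of $O\#\cA'$. For an inclusion, keep the components of $b$ indexed by $J$, and take local lifts of the components of $\phi'(u')$ for the others. For a quotient, take any local lift $b'$ of $b$. The difference $b'|_o-\phi'(u')$ has coefficients in the kernel of $\cB'\to\cB$, so it can be removed by changing the lift.
\end{proof}

\subsection{Computing the Grothendieck group}

The space $DS$ is an $S$-bimodule, with $(s\xi t)(z)=\xi(tzs)$. The functor $DS\otimes_S-$ is the Nakayama functor of the finite-dimensional $\Q$-algebra $S$.

\begin{thm}\label{thm-pres}
There is an isomorphism of left $S$-modules
\[
G_0(\cC(\bp))_\K\cong DS\otimes_SL(\bp).
\]
Under it, the transition functor of a morphism $f$ induces $\xi\otimes v_i\mapsto\xi\otimes v_{f(i)}$. That of a quotient $\cS'\to\cS$ induces the map given by the inclusion $DS\subset DS'$.
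\end{thm}

\begin{proof}
The modules over the quotient $O\#\cA$ of $\fR$ are preserved by the action, and they correspond to $\overline A$-modules under \eqref{eq-morita}. Let $e\in O$ be the idempotent of the point $x=1$. By \eqref{eq-smash}, $e(O\#\cA)e=\cA_N$. The idempotent $\sigma^j(e)$ on $X$ is conjugate to the idempotent $e$ on $X\{-j\}$. Hence $V\mapsto eV$ is an equivalence from $O\#\cA$-modules to $\cA_N$-modules.

If $X\in\cA$ is indecomposable, then $\END(X)$ is a finite-dimensional graded algebra whose degree zero part is local. So all of its homogeneous elements of nonzero degree lie in the radical, and $X$ has a local endomorphism ring in $\cA_N$, with residue field $k$. An isomorphism in $\cA_N$ between two such objects has an invertible homogeneous component. Therefore $K_0(\cA_N)=K_0(\cA)/(q^N-1)$, and the simple $\cA_N$-modules are dual to the basis of indecomposables. In other words, sending $V$ to the functional $[X]\mapsto\dim eV(X)$ is an isomorphism
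\[
G_0(\overline A)\cong\Hom_\Z\bigl(K_0(\cS)^I/(q^N-1),\Z\bigr).
\]
Passing to $\K$-parts, we get $G_0(\overline A)_\K\cong D(S^I)=\bigoplus_{i\in I}DS\otimes v_i$. This is an isomorphism of left $S$-modules, because $(EV)(X)=V(XE)$.

The functor $X\mapsto(rX)_{r\in J}$ is a fully faithful functor $\cB\to\cS^J$. So every finite-dimensional $O\#\cB$-module is the restriction of a finite-dimensional $O\#\cS^J$-module, namely of the induced one. The previous computation also applies to $\cS^J$. It shows that the image of $G_0(\overline B)_\K$ in $D(S^I)$ is the image of the transpose of
\[
S^I\longrightarrow S^J,\qquad(z_i)_i\longmapsto\Bigl(\sum\nolimits_a[T_a]z_{i_a}\Bigr)_r .
\]
This image is spanned by the elements $\sum_a\xi[T_a]\otimes v_{i_a}$, for $\xi\in DS$ and $r\in J$. The quotient by it is $DS\otimes_SL(\bp)$, and Proposition \ref{prop-pinch}(i) identifies that quotient with $G_0(\cC(\bp))_\K$.

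The statements about transition functors may be checked on $G_0(\overline A)_\K$. There they are immediate from the formula $[X]\mapsto\dim eV(X)$.
\end{proof}

\subsection{Duality}

For $E\in\cS$ let $E^*$ be the dual of $E$ which acts as its right adjoint. For a finite-dimensional left $S$-module $M$, let $M^\dagger$ be $DM$ with the left action $([E]\xi)(m)=\xi([E^*]m)$.

\begin{prop}\label{prop-dual}
The action of $\cS$ preserves $\Perf\cR\subset D^b(\coh\cR)$. If $k$ is the algebraic closure of a finite field, the Euler form gives an isomorphism of $S$-modules $K_0(\cR)_\K\cong\bigl(G_0(\cR)_\K\bigr)^\dagger$.
\end{prop}

\begin{proof}
The action is defined over every open subset of $C$, and there each $E$ has an exact right adjoint. So $E$ preserves locally projective modules, and hence perfect complexes.

The form $\langle P,V\rangle=\sum_n(-1)^n\dim\mathrm{Ext}^n(P,V)$ on $K_0(\cR)\times G_0(\cR)$ satisfies $\langle EP,V\rangle=\langle P,E^*V\rangle$. In particular it is $q$-invariant, so the $\K$-part on either side is orthogonal to the $q$-fixed part on the other. If $V$ is an $\overline A$-module, then $\langle P,V\rangle$ is the pairing of $\overline A\otimes^{\mathbf L}_\cR P$ with $V$ over $\overline A$. The pairings between $K_0$ and $G_0$ are perfect for $\overline A$ and for $\overline B$, and extension of scalars is transposed to restriction. By Proposition \ref{prop-pinch}, we are pairing the kernel of a linear map with the cokernel of its transpose. This pairing is perfect.
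\end{proof}

\subsection{Hecke algebras}

\begin{cor}\label{cor-hecke}
Let $W$ be a finite Coxeter group, and let $M$ be a finite-dimensional module over its Hecke algebra over $\Q(\zeta)$, where $q=\zeta$ has order $N\ge2$. The category of Soergel bimodules of $W$ over $\mathbb C$ has a $2$-representation of period $N$ on $\coh\cR$, for a noncommutative projective curve $\cR$, such that $G_0(\cR)_\K\cong M$.
\end{cor}

\begin{proof}
Soergel bimodules have duals, and their split Grothendieck ring is the Hecke algebra \cite{Soe}. The $W$-invariant polynomials act in the same way on both sides of a Soergel bimodule, so those of positive degree generate a monoidal ideal. Let $\cS$ be the quotient. Morphism spaces between Soergel bimodules are finitely generated over the invariants. So they become finite-dimensional in $\cS$, and by the graded Nakayama lemma no nonzero object becomes zero. Hence $\cS$ is a finite graded monoidal category, and $S$ is the Hecke algebra over $\K$. This is a symmetric $\Q$-algebra, so $DS\cong S$ as bimodules. Apply Lemma \ref{lem-signs} and Theorem \ref{thm-pres}.
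\end{proof}

\section{Finite quotients of the categorified quantum group}\label{sec-quot}

\subsection{Review}

Let $\mathfrak g$ be a complex semisimple Lie algebra, and let $\dot U$ be Lusztig's idempotented quantum group over $\Z[q^{\pm1}]$ for its weight lattice \cite{Lus}. For $\mathfrak{sl}_2$ this is the form used in \cite{EQ2}. Let $V(\lambda)$ be the integral Weyl module of highest weight $\lambda$.

Fix $\zeta\in\mathbb C$ of order $N$. Let $\Rep_\zeta$ be the category of finite-dimensional unital modules over $\dot U\otimes\Q(\zeta)$, where $q=\zeta$. Its objects are $\K$-modules through the projection $\K\to\Q(\zeta)$. Its simple objects are highest weight modules, so they are absolutely simple.

Let $\cU$ be the idempotent complete, graded Khovanov--Lauda--Rouquier $2$-category over $k$ \cite{KL,Rou,Bru}. We use the following known results.

\begin{itemize}
\item[(Q1)] The spaces of $2$-morphisms of $\cU$ are finite-dimensional in each degree. Every $1$-morphism has a left and a right adjoint, and $K_0(\cU)\cong\dot U$ \cite{KL,Web1,Web2}.
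\item[(Q2)] For dominant $\lambda$, the $2$-category $\cU$ acts on the graded projective modules over the cyclotomic quiver Hecke algebra $R^\lambda$. This algebra is finite-dimensional, and the Grothendieck group is $V(\lambda)$ \cite{KK,Web1}.
\item[(Q3)] Every object of $\Rep_\zeta$ is a quotient of a finite direct sum of specializations of modules $V(\lambda)\otimes V(\lambda')$ \cite[\S31.2]{Lus}.
\item[(Q4)] Finite-dimensional unital modules over $\dot U\otimes\mathbb C$, with $q=\zeta$, have enough projectives and enough injectives. A module is projective if and only if it is injective. This goes back to \cite{APW,And}, and holds for roots of unity of every order \cite{Neg}.
\end{itemize}

\subsection{The categories \texorpdfstring{$\cS_\pi$}{S(pi)}}

We turn $\cU$ into a graded monoidal category. Its objects are the matrices $(X_{\mu'\mu})$ of $1$-morphisms $X_{\mu'\mu}\colon\mu\to\mu'$, with finitely many nonzero entries in each row and column. Fix a small strict model of it.

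Let $\pi$ be a finite set of dominant weights. Let $\cS_\pi$ be the quotient of this monoidal category by the ideal of morphisms which act by zero in the $2$-representations (Q2) for all $\lambda\in\pi$. If $\pi\subset\pi'$, then $\cS_\pi$ is a quotient of $\cS_{\pi'}$. A $2$-representation $\cC$ of $\cS_\pi$ of period $N$ gives one of $\cU$, with weight categories $\one_\mu\cC$.

\begin{lemma}\label{lem-finite}
The category $\cS_\pi$ is a finite graded monoidal category, and $\dot U\to K_0(\cS_\pi)$ is onto. Each object of $\Rep_\zeta$ is a module over $S_\pi=K_0(\cS_\pi)_\K$ for all sufficiently large $\pi$.
\end{lemma}

\begin{proof}
The graded morphism spaces of $\cS_\pi$ embed in spaces of maps between finite-dimensional bimodules, so they are finite-dimensional. Let $\Pi$ be the finite set of weights of the modules $V(\lambda)$, $\lambda\in\pi$. The object $\one_\mu$ is zero in $\cS_\pi$ for $\mu\notin\Pi$. So every object is isomorphic to a finite sum of indecomposable $1$-morphisms of $\cU$, and has duals by (Q1).

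An indecomposable $1$-morphism has a local ring of degree zero endomorphisms. In $\cS_\pi$ it is therefore zero, or it still has a local endomorphism ring. Thus $\cS_\pi$ is Krull--Schmidt, and $K_0(\cS_\pi)$ is a quotient of $\dot U$. No nonzero object is isomorphic to a proper shift of itself, since $\END(X)$ is finite-dimensional. So $K_0(\cS_\pi)$ is free over $\Z[q^{\pm1}]$ on the indecomposables up to shift. By the triangular decomposition it is spanned by products $b^-1_\mu b^+$ of monomials in divided powers whose source, middle and target weights lie in $\Pi$. There are finitely many of these. Hence there are finitely many indecomposables up to shift.

By construction, the kernel of $\dot U\to K_0(\cS_\pi)$ annihilates $V(\lambda)$ for $\lambda\in\pi$. By complete reducibility over $\Q(q)$, it annihilates any given lattice $V(\lambda)\otimes V(\lambda')$ once $\pi$ is large. The last claim now follows from (Q3).
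\end{proof}

Since the simple objects of $\Rep_\zeta$ are absolutely simple, their projective covers and injective hulls over $S_\pi$ commute with extension of scalars from $\Q(\zeta)$ to $\mathbb C$. By (Q4) these stabilize as $\pi$ grows. It follows that the statements in (Q4) hold for $\Rep_\zeta$ itself.

\subsection{The limit of the Nakayama functors}

For $L\in\Rep_\zeta$ and large $\pi$, put $\nu_\pi(L)=DS_\pi\otimes_{S_\pi}L$. This is again an object of $\Rep_\zeta$. The inclusions $DS_\pi\subset DS_{\pi'}$ make these modules a direct system.

\begin{prop}\label{prop-nakayama}
For each $L$, the maps in this system are isomorphisms once $\pi$ is large. The functor $\nu=\varinjlim\nu_\pi$ is an autoequivalence of $\Rep_\zeta$.
\end{prop}

\begin{proof}
Let $P$ and $Q$ be the projective cover and the injective hull in $\Rep_\zeta$ of one simple module. Suppose that both are $S_\pi$-modules. Then they are also its projective cover and injective hull over $S_\pi$, so $\nu_\pi(P)\cong Q$. For $\pi'\supset\pi$ the map $\nu_\pi(P)\to\nu_{\pi'}(P)$ is injective, since $P$ is projective over $S_{\pi'}$. By dimension it is bijective. This proves the first claim for projective modules. It follows for all $L$ by taking a projective presentation, since the functors $\nu_\pi$ are right exact.

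The Nakayama functor of a finite-dimensional algebra is fully faithful on projective modules, so the same is true of $\nu$. We have just seen that the images of the projective objects are exactly the injective objects. By (Q4), $\nu$ therefore restricts to an autoequivalence of the category of projective objects. As $\nu$ is right exact and there are enough projectives, $\nu$ is an autoequivalence.
\end{proof}

\section{Categorification of the representation category}\label{sec-main}

\subsection{The main theorem}

Recall that $k$ is any algebraically closed field whose characteristic does not divide $N$.

\begin{thm}\label{thm-main}
Let $\mathfrak g$ be a complex semisimple Lie algebra and $\zeta$ a root of unity of order $N\ge2$.
\begin{itemize}
\item[(i)] For every $M\in\Rep_\zeta$ there are a noncommutative projective curve $\cR$ and a $2$-representation of $\cU$ of period $N$ on $\coh\cR$ such that $G_0(\cR)_\K\cong M$ as $\dot U$-modules.
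\item[(ii)] There is a functor $M\mapsto\cC(M)$ from $\Rep_\zeta$ to the category of $2$-representations of $\cU$ of period $N$ and exact equivariant functors, with a natural isomorphism
\[
G_0(\cC(M))_\K\cong M .
\]
Each $\cC(M)$ is noetherian, with finite-dimensional morphism spaces. It is a directed union of full sub-$2$-representations as in (i), each of which already categorifies $M$.
\item[(iii)] Suppose that $k$ is the algebraic closure of a finite field. Then every $M\in\Rep_\zeta$ is also isomorphic to $K_0(\cR')_\K$, for a curve $\cR'$ carrying such an action. In particular $M$ is categorified by the compact derived category of a DG algebra with finite-dimensional cohomology.
\end{itemize}
\end{thm}

\begin{proof}
Fix a quasi-inverse of $\nu$, and put $L=\nu^{-1}(M)$. Consider the triples $(\pi,I,J)$ where
\begin{itemize}
\item $\pi$ is a finite set of dominant weights;
\item $I$ is a finite subset of $L$;
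\item $J$ is a finite set of relations $((T_a,v_a))_a$ on $I$, in which the $T_a$ are $1$-morphisms of $\cU$ and $\sum_a[T_a]v_a=0$ in $L$.
\end{itemize}
These triples form a directed set under inclusion. Write $\cC_\pi(I,J)$ for the category attached in \S\ref{sec-pres} to $\cS_\pi$ and the presentation $(I,J)$.

Call a triple \emph{good} if $L$ is an $S_\pi$-module, the map $\nu_\pi(L)\to\nu(L)$ is an isomorphism, and the $S_\pi$-module presented by $(I,J)$ maps isomorphically to $L$. Every triple is contained in a good one. To see this, first enlarge $\pi$, using Lemma \ref{lem-finite} and Proposition \ref{prop-nakayama}. Next enlarge $I$ to a generating set. Finally, use Lemma \ref{lem-signs} to add relations which span the kernel of $S_\pi^I\to L$.

For a good triple, Theorem \ref{thm-pres} gives
\begin{equation}\label{eq-final}
G_0(\cC_\pi(I,J))_\K\cong\nu_\pi(L)\cong\nu(L)\cong M .
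\end{equation}
Together with \eqref{eq-morita}, this proves (i).

For (ii), let $\cC(M)$ be the direct limit of the categories $\cC_\pi(I,J)$ along the transition functors. By Lemma \ref{lem-embed} this is a directed union of full abelian subcategories which are closed under subquotients. So it is a noetherian abelian category with finite-dimensional morphism spaces, and it inherits the action. The group $G_0$ commutes with this union. The good triples are cofinal, and by Theorem \ref{thm-pres} the isomorphisms \eqref{eq-final} are compatible. Hence $G_0(\cC(M))_\K\cong M$.

A homomorphism $M\to M'$ gives a homomorphism $f\colon L\to L'$. If $(\pi,I,J)$ is a triple for $L$, then $(\pi,f(I),f(J))$ is a triple for $L'$, and $f$ is a morphism of presentations. The transition functors are strictly compatible. So they define an exact equivariant functor $\cC(M)\to\cC(M')$, in a way which respects composition and identities. By Theorem \ref{thm-pres} it induces $\xi\otimes v\mapsto\xi\otimes f(v)$ on Grothendieck groups. This is $\nu(f)$, which is the given homomorphism under $\nu\nu^{-1}\cong\mathrm{id}$.

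For (iii), note that by (Q1) taking right adjoints induces an anti-automorphism of the ring $\dot U$. It fixes each $1_\mu$ and sends $q$ to $q^{-1}$. Since $\zeta$ and $\zeta^{-1}$ have the same minimal polynomial, $\dagger$ is a bijection on the isomorphism classes of $\Rep_\zeta$. Choose $M'$ with $M'^\dagger\cong M$, and apply Proposition \ref{prop-dual} to the curve which (i) attaches to $M'$.
\end{proof}

\begin{cor}
Let $M'\subset M$ be a submodule. Then $\cC(M)$ has a Serre subcategory, stable under $\cU$, which categorifies $M'$. The quotient category categorifies $M/M'$.
\end{cor}

\begin{proof}
The map $\nu^{-1}(M')\to\nu^{-1}(M)$ is injective. By Lemma \ref{lem-embed}, $\cC(M')$ is then a full subcategory of $\cC(M)$ closed under subquotients. Its closure under extensions is a Serre subcategory, with the same $G_0$ by d\'evissage. The localization sequence for $G_0$ gives the last claim.
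\end{proof}

\subsection{A version with \texorpdfstring{$N$}{N}-complexes}

The group $G_0(\cR)\otimes\Q$ is the direct sum of $M$ and a part fixed by $q$. Following the idea of \cite{Kho}, one can remove the second summand at the level of categories.

Let $\cC$ be a $2$-representation of period $N$. Let $\cC[\partial]$ be the abelian category of objects $V\in\cC$ with a map $\partial\colon qV\to V$ such that $\partial^N=0$. Put $H=k[\partial]/(\partial^N)$. The \emph{free} objects are $V\otimes H=\bigoplus_{j=0}^{N-1}q^jV$. Let $\cD(\cC)$ be the Verdier quotient of $D^b(\cC[\partial])$ by the thick subcategory generated by the free objects. The $1$-morphisms of $\cU$ commute with $q$ and preserve free objects, so the action passes to $\cD(\cC)$.

\begin{prop}
We have $K_0(\cD(\cC))=G_0(\cC)/(1+q+\dots+q^{N-1})$. In particular $K_0(\cD(\coh\cR))\otimes_\Z\Q\cong M$ in Theorem \ref{thm-main}(i).
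\end{prop}

\begin{proof}
By d\'evissage, $K_0(D^b(\cC[\partial]))=G_0(\cC)$. The group $K_0(\cD(\cC))$ is its quotient by the classes of the objects $Y$ of the thick subcategory. The free objects give all multiples of $1+q+\dots+q^{N-1}$.

Conversely, define $Y\otimes^{\mathbf L}_Hk$ using the graded free resolution of $k$. It has bounded cohomology when $Y$ is free, and hence for every $Y$ in the thick subcategory. Filtering $H$ by powers of $\partial$ then gives $[Y]=(1+q+\dots+q^{N-1})[Y\otimes^{\mathbf L}_Hk]$.
\end{proof}

We make no finiteness claim for the morphism spaces of $\cD(\cC)$.

\subsection{Why curves are needed}

The $N$-th power of a dot has degree divisible by $N$, so it acts in any $2$-representation of period $N$. We say that the \emph{dots are nilpotent} if these powers act nilpotently. This is the hypothesis of Chuang and Rouquier \cite{CR}. It holds for the curves above, because $\cS_\pi$ has finite-dimensional graded morphism spaces.

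\begin{prop}
Let $\cC$ be a $2$-representation of $\cU$ of period $N$ with nilpotent dots. Suppose that $\cC$ is the category of finite-dimensional modules over a finite-dimensional algebra. Then the character of $G_0(\cC)\otimes_{\Z[q^{\pm1}]}\Q(\zeta)$ is a sum of Weyl characters. In particular, if this module is simple, then it is a Weyl module.
\end{prop}

\begin{proof}
The functor $q$ generates an action of $\Z/N$ on $\cC$ which commutes with $\cU$. Let $\cC'$ be the category of equivariant objects. These are the pairs $(V,\theta)$, where $\theta\colon qV\to V$ is an isomorphism whose $N$-th power is the canonical one. Using $\theta$, the $2$-morphisms of all degrees act on $\cC'$. So $\cC'$ is an ungraded integrable $2$-representation of finite length, with nilpotent dots and finitely many simple objects.

By \cite[Proposition 5.20]{CR}, the simple objects of $\cC'$ form a perfect basis of its Grothendieck group. By \cite{BK} they therefore form a disjoint union of highest weight crystals $B(\lambda)$, the crystal operators being the socles of the functors $E_i$ and $F_i$. See also \cite{BrD}.

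The automorphism $(V,\theta)\mapsto(V,\omega\theta)$ commutes with $E_i$ and $F_i$. So its fixed points in this crystal form a union of components. By Clifford theory, the fixed simple objects correspond to the free $\Z/N$-orbits of simple objects of $\cC$. These orbits index a weight basis of $G_0(\cC)\otimes\Q(\zeta)$, which proves the first claim.

If a simple module of highest weight $\lambda$ has such a character, the Weyl character of $\lambda$ occurs in the sum. The module is a quotient of the Weyl module and has at least the same dimension, so the two are equal.
\end{proof}

\end{document}
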